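# A short proof of the Nijenhuis recursion on compact Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonechi, Qiu, Tarlini and Viviani diagonalize the Bruhat–KKS Nijenhuis tensor of a classical compact Hermitian symmetric space by a recursion for trace polynomials along a Thimm chain. We derive the recursion from the definitions in three short steps. The chain plays no role in the proof, which works for every Borel-stable subspace. We also give short proofs of their existence and non-existence results. A separate last section determines the whole spectrum in all types, including EIII and EVII.

## 1. Setting and results

Let $K$ be a compact, connected, simply connected simple Lie group. Let $\mathfrak k$ be its Lie algebra, $\mathfrak g=\mathfrak k_{\mathbb C}$, and $(\,,)$ an invariant inner product. Fix a Cartan subalgebra $\mathfrak t\subset\mathfrak k$ and positive roots, with opposite Borel subalgebras $\mathfrak b_\pm\subset\mathfrak g$. Define $J$ by $J\mathfrak t=0$ and $Je_{\pm\alpha}=\pm ie_{\pm\alpha}$ on root vectors, for $\alpha>0$. It preserves $\mathfrak k$.

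Let $\phi$ be a simple root with coefficient $1$ in the highest root. Define $\rho\in\mathfrak t$ by $\phi(\rho)=i$ and $\alpha(\rho)=0$ for the other simple roots. The Hermitian symmetric space is the orbit $M=\operatorname{Ad}_K\rho\subset\mathfrak k$, and its moment map is the inclusion. We regard points $x\in M$ and tangent vectors $v\in T_xM=[x,\mathfrak k]$ as elements of $\mathfrak k$, and hence as operators in any representation.

The space $M$ carries the Kirillov–Kostant–Souriau (KKS) form $\omega$ and the Bruhat–Poisson structure $\pi$ [LW]. They are compatible [KRR], so $N=\pi\circ\omega$ has zero Nijenhuis torsion. The differential $d_N$ is the odd derivation of forms that anticommutes with $d$ and satisfies $d_Nf=df\circ N$ on functions.

Call a finite-dimensional unitary representation $V$ **two-level** if $\rho$ has exactly two eigenvalues on it, $c$ and $c-i$. The $\phi$-minimal representations of [BQTV] are the irreducible two-level ones, and $c$ is their $\Lambda_\phi$. For a subspace $W\subset V$ with orthogonal projection $P$, and an operator $T$ on $V$, write $T_W=PT|_W$.

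**Theorem 1.** *Let $V$ be two-level and let $W\subset V$ be any $\mathfrak b_+$-stable subspace. For $r\ge1$ put $I_r(x)=\frac{i^r}{r}\operatorname{Tr}\big((x_W)^r\big)$.*

*(a) We have*
$$d_NI_r=-2ic\,dI_r+2\,dI_{r+1}.$$

*(b) The algebra of forms generated by the $I_r$ and $dI_r$ is stable under $d_N$.*

*(c) If $\lambda$ is an eigenvalue of $x_W$, then $a=2i(\lambda-c)$ is a Nijenhuis eigenvalue. That is, $d_Na=a\,da$ on the dense open set where the eigenvalue multiplicities of $x_W$ are locally constant.*

**Theorem 2.** *In types AIII, BDI, CI and DIII there are $\phi$-minimal representations that are minimal along a Thimm chain. In types EIII and EVII there are no $\phi$-minimal representations.*

### Previous work

For projective spaces the spectrum of $N$ was found in [KRR] and [Fo]. Bonechi, Qiu and Tarlini [BQT] treated all classical types. They obtain formula (1) below using contravariant connections on Poisson vector bundles. They deduce a "master equation" for the moment map, which is our (2), and check case by case that suitable minors also satisfy it. They then prove, again case by case, that all eigenvalues arise in this way.

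Bonechi, Qiu, Tarlini and Viviani [BQTV] gave a uniform treatment; see also [Vi]. Their main result, Theorem 6.3 with Corollary 6.4, is Theorem 1 for the subspaces attached to a Thimm chain. Their proof imports (1) and then uses:

- a class of $J$-compatible subalgebras (Lemmas 4.1 and 5.1);
- an auxiliary quadratic map and a formula for $d_N$ on invariant polynomials (Proposition 4.2);
- a block decomposition that evaluates this map (Lemma 6.2).

Theorem 2 is their Section 7. There the exceptional cases are excluded by solving for the possible highest weights in coordinates. The classification of two-level representations itself goes back to Satake [Sa]; see also [De, §1.3].

### What is new

Section 2 is the entire proof of Theorem 1, and it assumes no result of [BQT] or [BQTV]. Identities (1) and (2) are due to [BQT], but we read them off directly from the definitions. The main point is that (2) compresses to *every* Borel-stable subspace, and that the trace of the compressed identity is the recursion. This replaces the case-by-case reduction of [BQT] and the three ingredients listed above. It also removes two hypotheses: irreducibility, and minimality along a chain.

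Section 3 recovers the formulation of [BQTV] and proves Theorem 2. One pair of roots excludes all highest weights of $E_6$ or $E_7$ at once.

Section 4 is not needed for Theorems 1 and 2. It factors the characteristic polynomial of $N$ in every type and shows that the diagonalization is complete. For EIII and EVII this was left open in [BQTV], and to my knowledge it is new.

## 2. Proof of Theorem 1

**Step 1: the tensor.** Extend $f\in C^\infty(M)$ to $\mathfrak k$ and put $v_f=[x,\nabla f]$. These vectors fill $T_xM$. The KKS bracket is
$$\{f,h\}_\omega=(x,[\nabla f,\nabla h])=dh(v_f),$$
so $N$ is determined by $\{f,h\}_\pi=dh(Nv_f)$.

Let $\mathsf r=(J\,\cdot\,,\cdot)$ be the standard $r$-matrix. By definition, $\pi$ is the image under $k\mapsto x=\operatorname{Ad}_k\rho$ of the bivector on $K$ whose right trivialization is $\operatorname{Ad}_k\mathsf r-\mathsf r$. Since $df([\xi,x])=(v_f,\xi)$, this says
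$$\{f,h\}_\pi=\big((\operatorname{Ad}_kJ\operatorname{Ad}_k^{-1}-J)v_f,\;v_h\big).$$
On $T_\rho M$ we have $J=\operatorname{ad}_\rho$ and $J^2=-1$. So on $T_xM$ we have $\operatorname{Ad}_kJ\operatorname{Ad}_k^{-1}=\operatorname{ad}_x$ and $\operatorname{ad}_x^2=-1$. Therefore
$$\{f,h\}_\pi=\big([x,v_f]-Jv_f,\,[x,\nabla h]\big)=dh\big(v_f+[x,Jv_f]\big),$$
that is,
$$Nv=v+[x,Jv].\tag{1}$$
Our normalization thus agrees with [BQTV], where (1) is written $d_N\mu=d\mu-[Jd\mu,\mu]$.

**Step 2: splitting.** On $V$ the operator $X=2i(x-c)$ is Hermitian with eigenvalues $0$ and $2$. Differentiating $X^2=2X$ along $v$ gives $v=\frac12(Xv+vX)$. Put
$$v^\pm=\tfrac12(v\mp iJv)\in\mathfrak b_\pm,\qquad\text{so that}\quad v=v^++v^-,\quad v^-=-(v^+)^*.$$
Then (1) becomes
$$Nv=\tfrac12(Xv+vX)-\tfrac i2[X,Jv]=Xv^++v^-X.\tag{2}$$

**Step 3: compression.** The operator $v^+$ preserves $W$, so $v^-$ preserves $W^\perp$. With $A=X_W=2i(x_W-c)$, equation (2) therefore gives $(Nv)_W=Av^+_W+v^-_WA$. By cyclicity of the trace,
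$$\operatorname{Tr}\big(C\,(Nv)_W\big)=\operatorname{Tr}(CA\,v_W)\qquad\text{whenever }CA=AC.\tag{3}$$

Take $C=i^r(x_W)^{r-1}$. Since $dI_r(v)=\operatorname{Tr}(Cv_W)$, the left side of (3) is $d_NI_r(v)$. The right side is $2\,dI_{r+1}(v)-2ic\,dI_r(v)$. This proves (a).

Part (b) follows from (a) and $d_NdI_r=-d\,d_NI_r=0$.

For (c), let $C$ be the spectral projection of $A$ for the eigenvalue $a$. Differentiating $AC=aC$, multiplying by $C$ and taking the trace gives $(\operatorname{rk}C)\,da(v)=2i\operatorname{Tr}(Cv_W)$. So (3) reads $da(Nv)=a\,da(v)$. ∎

## 3. Thimm chains and the proof of Theorem 2

### Recovering the statement of [BQTV]

In a Thimm chain $\mathfrak k=\mathfrak k_0\supset\mathfrak k_1\supset\dots\supset\mathfrak t$, each $\mathfrak k_j$ is the centralizer in $\mathfrak k_{j-1}$ of an element $\rho_j\in\mathfrak t$. The positive roots of $\mathfrak k_{j-1}$ take only the values $0$ and $i$ on $\rho_j$. Put $W^0=V$, and let $W^j$ be the top eigenspace of $-i\rho_j$ in $W^{j-1}$. This is the $\mathfrak k_j$-module called $W^j_+$ in [BQTV]. The representation is *minimal along the chain* if each $\rho_j$ has two eigenvalues on $W^{j-1}$.

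Every positive root vector $e_\alpha$ outside $(\mathfrak k_j)_{\mathbb C}$ kills $W^j$. Indeed, either it kills $W^{j-1}$ by induction, or it lies in $(\mathfrak k_{j-1})_{\mathbb C}$ and raises the eigenvalue of $-i\rho_j$. Hence $W^j$ is $\mathfrak b_+$-stable.

Taking adjoints, $(e_{\pm\alpha})_{W^j}=0$ for these $\alpha$. So $x_{W^j}$ is the $\mathfrak k_j$-moment map acting on $W^j$, and our $I_r$ is the $I_r^{(j)}$ of [BQTV]. Theorem 1 for $W=W^j$ is therefore their theorem and its corollary.

The same observation shows that a $\mathfrak k_j$-highest vector in $W^j$ is $\mathfrak k$-highest. So the irreducibility of top eigenspaces required in [BQTV] is automatic when $V$ is irreducible.

*Remark.* Corollary 6.4(i) of [BQTV] writes $S(\mathfrak k_j)^{\mathfrak k_j}$ for the ring in (b). This must be read as the ring generated by the traces, as introduced just before their theorem. For the full invariant ring the assertion can fail. On $\mathrm{Gr}(2,4)$, consider the curve
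$$x=\tfrac i2(\cos\tau\;\sigma_1\otimes1+\sin\tau\;\sigma_3\otimes\sigma_1),$$
where the $\sigma_k$ are Pauli matrices. Its diagonal is zero, so every one-form generated by $S(\mathfrak t)$ vanishes along it. For $W=\mathbb C^2$ we have $I_1\in S(\mathfrak t)$, yet $d_NI_1$ restricts to $\frac12\,d(\sin^2\tau)$.

### Existence in the classical types

Use the standard coordinates $\epsilon_1,\dots,\epsilon_m$. Evaluating the weights on $\rho$ shows that these representations are two-level.

| Type | $\mathfrak k$ | $V$ | Weights | $-i\rho$ | $c$ |
|---|---|---|---|---|---|
| AIII | $\mathfrak{su}(m)$ | $\mathbb C^m$ | $\epsilon_j$ | $(1^k,0^{m-k})-\frac km$ | $i\frac{m-k}m$ |
| CI, DIII | $\mathfrak{sp}(m)$, $\mathfrak{so}(2m)$ | $\mathbb C^{2m}$ | $\pm\epsilon_j$ | $(\frac12,\dots,\frac12)$ | $\frac i2$ |
| BDI | $\mathfrak{so}(2m)$, $\mathfrak{so}(2m+1)$ | spin | $\frac12(\pm\epsilon_1\pm\dots\pm\epsilon_m)$ | $(1,0,\dots,0)$ | $\frac i2$ |

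The chains are those of [BQTV], continued until they reach $\mathfrak t$.

- For AIII, let $-i\rho_j$ be the traceless part of $(1^{m-j},0^j)$. Then $W^j=\mathbb C^{m-j}$.
- For CI and DIII, take $\rho_1=\rho$, so that $\mathfrak k_1=\mathfrak u(m)$ and $W^1=\mathbb C^m$. Continue as for AIII.
- For BDI, let $-i\rho_j$ be the $j$-th coordinate vector. Then $W^j$ is spanned by the weight vectors whose first $j$ signs are $+$.

In each case $\rho_j$ has two eigenvalues on $W^{j-1}$. For $\mathfrak{so}(2m)$ this also holds for each of the two irreducible half-spin summands. As in [BQTV], we work with their sum, which Theorem 1 permits.

### Non-existence for $E_6$ and $E_7$

Normalize the roots by $(\alpha,\alpha)=2$, and let $\theta$ be the highest root. The extended Dynkin diagram shows that $\theta$ is orthogonal to all simple roots but one, $\alpha_*$, and that $(\theta,\alpha_*)=1$. Hence $\alpha_*$ has coefficient $2$ in $\theta$, and $\alpha_*\neq\phi$.

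The other simple roots form a connected diagram, $A_5$ or $D_6$. Their sum $\beta$ is thus a root orthogonal to $\theta$. We have $\beta(\rho)=\theta(\rho)=i$, and every simple root has coefficient at least $2$ in $\theta+\beta$.

A representation with a highest weight $\Lambda\ne0$ also has the weight
$$s_\beta s_\theta\Lambda=\Lambda-(\Lambda,\theta)\theta-(\Lambda,\beta)\beta.$$
The values of these two weights on $-i\rho$ differ by $(\Lambda,\theta+\beta)\ge2$. So the representation is not two-level. ∎

## 4. Supplement: the whole spectrum in every type

A highest weight line is Borel-stable in any representation. We apply the method of Section 2 to it, with $X$ replaced by an exponential of $x$. This choice is suggested by the description of torus moment maps on dressing orbits through the Iwasawa projection [LR, EL].

Let $\nu$ be a dominant integral weight and $u$ a unit highest weight vector of its irreducible module. For $x\in M$, the operator $L=i(x-\nu(\rho))$ is conjugate to its value at $\rho$. So its eigenvalues are integers between $0$ and $n_\nu=i(w_0\nu-\nu)(\rho)$, where $w_0$ is the longest Weyl group element. Define
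$$p_\nu(x,t)=t^{n_\nu}\langle q^Lu,u\rangle,\qquad q=1-2/t.$$
This is a monic polynomial of degree $n_\nu$ in $t$. It is also polynomial in $x$, because the spectral projections of $L$ are fixed polynomials in $L$. Tensoring highest weight vectors gives $p_{\nu+\nu'}=p_\nu p_{\nu'}$.

Let $\varpi_j$ be the fundamental weights and $\delta=\sum_j\varpi_j$ the half-sum of the positive roots. Put $2n=\dim_{\mathbb R}M$. Then $2\delta(\rho)=in$ and $w_0\delta=-\delta$, so
$$n_\delta=n,\qquad p_\delta(\rho,t)=t^n,\qquad p_\delta(w_0\rho,t)=(t-2)^n.\tag{4}$$

**Theorem 3.** *(a) In every type and at every point,*
$$\det(t-N_x)=\prod_jp_{\varpi_j}(x,t)^2.$$

*(b) On a dense open set, $N$ is diagonalizable with $n$ distinct real eigenvalues, and their differentials are linearly independent.*

*(c) In the classical types, the eigenvalues of $N_x$ other than $0$ and $2$ are exactly the eigenvalues other than $0$ and $2$ of the matrices $2i(x_{W^j}-c)$ of Section 3.*

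We use two general facts about a tensor $N$ with zero Nijenhuis torsion.

- **(F1)** The function $\chi=\det(t-N)$ satisfies $(d_N-t\,d)\chi=\chi\,d\operatorname{Tr}N$ [BKM, Proposition 2.2].
- **(F2)** On a closed connected manifold, a non-real eigenvalue at one point is an eigenvalue at every point [BKM, §6].

Extend weights to linear functions on $\mathfrak g$ that vanish on the root spaces.

**Lemma.** $(d_N-t\,d)\,p_\nu=2i\,p_\nu\,d\nu$.

*Proof.* Both sides are polynomial in $t$, so fix $t>2$ and put $g=q^L$. For $v=[\xi,x]$, equivariance gives $dg(v)=[\xi,g]$, and $iv=[\xi,L]$. We claim that
$$(1-t)\,dg(v)=i(gv+vg).\tag{5}$$
Let $\xi_{ab}$ be the block of $\xi$ from the $b$-eigenspace of $L$ to the $a$-eigenspace. The corresponding blocks of the two sides of (5) are
$$(1-t)(q^b-q^a)\,\xi_{ab}\qquad\text{and}\qquad(b-a)(q^a+q^b)\,\xi_{ab}.$$
They agree for $|a-b|\le1$, since $(1-t)(q-1)=q+1$. The other blocks of $\xi$ vanish, since $\operatorname{ad}_x$ has eigenvalues $0,\pm i$. This proves (5).

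By (1), $dg(Nv)=dg(v)+[g,Jv]$. Combining this with (5) gives
$$dg(Nv)-t\,dg(v)=2i\,(gv^++v^-g).$$
Now take the $(u,u)$ matrix entry, using $v^+u=\frac12\nu(v)u$, $v^-=-(v^+)^*$ and $\nu(v)\in i\mathbb R$. ∎

*Proof of Theorem 3(a).* The operator $\operatorname{ad}_xJ$ maps $\mathfrak k$ into $T_xM$. So (1) gives
$$\operatorname{Tr}N=2n+\operatorname{Tr}_{\mathfrak g}(\operatorname{ad}_xJ)=2n+4i\,\delta(x).$$
Take $t$ real and large. By (F1) and the Lemma, $d_N-t\,d$ annihilates $\log(\chi/p_\delta^2)$. Since $N-t$ is invertible on the compact connected manifold $M$, the ratio $\chi/p_\delta^2$ is constant. At $x=\rho$ we have $N=0$, so by (4) the ratio is $1$. ∎

*Proof of (b).* Let $G$ be the complexification of $K$. The formula defining $p=p_\delta$ extends holomorphically to $O=\operatorname{Ad}_G\rho$, a connected complexification of $M$. By (4) and analytic continuation, no root of $p$ is constant on a nonempty open subset of $M$ or of $O$.

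Suppose the discriminant of $p$ vanishes identically. Then on some open subset of $O$ there is a nonconstant holomorphic multiple root. So for some $t\ne0,2$, the function $p(\cdot,t)$ and its differential both vanish on a complex hypersurface $\Sigma$. Up to a nonzero constant, this function is $D\circ\gamma$, where
$$D(g)=\langle gu,u\rangle,\qquad\gamma(x)=\exp(ix\log q)\in G.$$

The map $\gamma$ is transverse to every Bruhat cell $B_-wB_+$. Indeed, in the right trivialization at $g=\gamma(x)$, the image of $d\gamma$ is $(1-\operatorname{Ad}_g)\mathfrak g$ and the cell has tangent space $\mathfrak b_-+\operatorname{Ad}_g\mathfrak b_+$. Their sum contains $\mathfrak b_-+\mathfrak b_+=\mathfrak g$.

The function $D$ transforms by a character under $B_-\times B_+$, so its zero set is a union of cells. By transversality, $D$ and $dD$ both vanish on $\gamma(\Sigma)$. But $D\neq0$ on the open cell. Also $dD\ne0$ on the cells of codimension one, since on each simple-root subgroup $SL_2$ the function $D$ is the upper left entry. So $\Sigma$ lies in the preimages of the remaining finitely many cells. These preimages have codimension at least two, a contradiction.

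Hence on a dense open subset of $M$ the roots $a_1,\dots,a_n$ are distinct and have nonzero differentials. They are real by (F2), since $N_\rho=0$. The Lemma at $t=a_k$ gives $d_Na_k=a_k\,da_k$, so the $da_k$ are independent. Finally, $\ker(N-a_k)$ is isomorphic to the kernel of the skew form $\pi-a_k\omega^{-1}$. Its dimension is therefore even, and so equals $2$. ∎

*Proof of (c).* Let $W=W^j$. The top exterior power of $W$ is a $\mathfrak b_+$-stable line in $\bigwedge V$. It is thus a highest weight line, whose weight $\nu_j$ is the sum of the weights of $W$. On $V$ we have $q^{X/2}=1-X/t$. Passing to the exterior power shows that $\det(t-X_W)$ and $p_{\nu_j}$ agree up to powers of $t$ and $t-2$.

In the chains of Section 3, the $\nu_j$ with $j\geq1$ are positive multiples of the weights $\epsilon_1+\dots+\epsilon_l$. Every $l<m$ occurs, and $l=m$ also occurs for $\mathfrak{sp}(m)$ and $\mathfrak{so}(2m+1)$. So every fundamental weight has a positive coefficient in $\sum_j\nu_j$. Hence $\prod_jp_{\nu_j}$ has the same roots as $p_\delta$, and (a) completes the proof. ∎

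## References

[BKM] A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, *Nijenhuis geometry*, Adv. Math. 394 (2022); arXiv:1903.04603.

[BQT] F. Bonechi, J. Qiu, M. Tarlini, *Complete integrability from Poisson–Nijenhuis structures on compact hermitian symmetric spaces*, J. Symplectic Geom. 16 (2018); arXiv:1503.07339.

[BQTV] F. Bonechi, J. Qiu, M. Tarlini, E. Viviani, *Nijenhuis tensor and invariant polynomials*, arXiv:2111.09769.

[De] P. Deligne, *Variétés de Shimura: interprétation modulaire, et techniques de construction de modèles canoniques*, Proc. Sympos. Pure Math. 33, part 2 (1979), 247–289.

[EL] S. Evens, J.-H. Lu, *Poisson harmonic forms, Kostant harmonic forms, and the $S^1$-equivariant cohomology of $K/T$*, Adv. Math. 142 (1999); arXiv:dg-ga/9711019.

[Fo] P. Foth, *Integrable systems associated with the Bruhat Poisson structures*, arXiv:math/0102192.

[KRR] S. Khoroshkin, A. Radul, V. Rubtsov, *A family of Poisson structures on Hermitian symmetric spaces*, Comm. Math. Phys. 152 (1993), 299–315.

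[LR] J.-H. Lu, T. Ratiu, *On the nonlinear convexity theorem of Kostant*, J. Amer. Math. Soc. 4 (1991), 349–363.

[LW] J.-H. Lu, A. Weinstein, *Poisson Lie groups, dressing transformations, and Bruhat decompositions*, J. Differential Geom. 31 (1990), 501–526.

[Sa] I. Satake, *Holomorphic imbeddings of symmetric domains into a Siegel space*, Amer. J. Math. 87 (1965), 425–461.

[Vi] E. Viviani, *Bihamiltonian structures on compact hermitian symmetric spaces*, PhD thesis, Università di Firenze, 2022.
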